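\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ze}{\zeta}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Prime pairs and pair correlation]{Prime pairs and pair correlation\\ without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

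\subjclass[2020]{Primary: 11P32; Secondary: 11M26}


\begin{abstract}
Korevaar expressed weighted sums of prime-pair Dirichlet series by a double series over zeta's complex zeros. He needed either a smooth weight or the Riemann Hypothesis (RH), and he needed RH to reach a pair-correlation sum. We prove the representation for every Lipschitz weight, in a strip that is best possible; for the Fej\'er weight, validity in the full strip is equivalent to RH. With no hypothesis, the Dirichlet series for each single difference $2r$ equals an explicit pair-correlation series, up to a function holomorphic for $1/4<\re s<1$. Finally, again without RH, the prime-pair conjecture of Hardy and Littlewood is shown to be equivalent to a second main term in Montgomery's theorem, inside the range $x\le T$ where the first term is known.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
For $r\ge1$ let $\pi_{2r}(x)$ count the primes $p\le x$ for which $p+2r$ is also prime. By the work of Zhang \cite{Zh14} and Maynard \cite{Ma15} many of these functions are unbounded, but the order of magnitude is not known for any of them. The prime-pair conjecture (PPC) of Hardy and Littlewood \cite{HL23} predicts that
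\begin{equation}\label{eq:ppc}
\pi_{2r}(x)\sim\frac{2C_{2r}\,x}{\log^2x},\qquad
C_{2r}=\prod_{p>2}\Big\{1-\frac1{(p-1)^2}\Big\}\prod_{p|r,\,p>2}\frac{p-1}{p-2}.
\end{equation}

Korevaar \cite{Ko08a} turned the PPC into a statement on the complex zeros $\rho=\be+i\ga$ of the zeta function. His main result, Theorem 3.1 of that paper, represents a weighted sum of prime-pair Dirichlet series by a double series over the zeros. The weight must have a third derivative of bounded variation. Under RH a first derivative of bounded variation is enough, and the remainder can be continued further; see \cite{Ko08b} and Korevaar and te Riele \cite{KR10}. A variant in \cite{Ko12} uses a weaker hypothesis of Riemann type. The reduction to a pair-correlation sum \cite[Theorem 3.4]{Ko08a} assumes RH and is confined to the real axis, so that it does not give a criterion for the PPC.

Pair correlation goes back to Montgomery \cite{Mo73}. Under RH, Goldston and Montgomery \cite{GM87} tied his function $F(x,T)$ to primes in short intervals, and Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST24} have freed his asymptotic formula from RH. Chan \cite{Ch04} found the lower terms of $F(x,T)$ near $x=T$, assuming RH and a uniform PPC with square-root remainder. Keating and Smith \cite{KS19} argued heuristically that the PPC is equivalent to the refined correlation formula of Bogomolny and Keating \cite{BK96}. Recently Lee \cite{Le26} deduced the PPC from a ratios conjecture for $\ze$, and Gou, Wang and Xu \cite{GWX26} added remainder estimates. These last results give sufficient conditions for the PPC.

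We extend Korevaar's main theorem to all Lipschitz weights, with a sharp strip of validity (Theorem \ref{the:1}). We prove his reduction without RH and in a complex strip (Theorem \ref{the:2}), which yields a criterion for each single $r$. We then give a necessary and sufficient condition for the PPC in terms of $F(x,T)$ itself (Theorem \ref{the:3}). The PPC remains open, as do Conjecture 3.3 and Hypothesis 3.5 of \cite{Ko08a}.

Some statements involve the number
$$\Theta=\sup_\rho\be .$$
A recent preprint of OpenAI \cite{Op26} gives $\Theta\le7/8$. Our proofs do not use this bound; we will indicate where it adds to the results.

\section{Auxiliary functions and classical estimates}\label{sec:2}
We write $s=\si+i\tau$ and count zeros with multiplicity. A tilde denotes the Mellin transform, $\tilde g(z)=\int_0^\infty g(x)x^{z-1}dx$, and likewise in two variables. For $h\ge0$ and $\si>1/2$ set
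$$\psi_h(x)=\sum_{n\le x}\La(n)\La(n+h),\qquad
D_h(s)=\sum_{n=1}^\infty\frac{\La(n)\La(n+h)}{n^s(n+h)^s}.$$
If $h$ is odd, every nonzero term involves a power of $2$. Then $\psi_h(x)\ll\log^2(x+h)$ and $D_h$ is holomorphic for $\si>0$; we put $C_h=0$. Relation (\ref{eq:ppc}) amounts to $\psi_{2r}(x)\sim2C_{2r}x$. By the two-way Wiener--Ikehara theorem \cite{Ko05}, it holds if and only if $D_{2r}(s)-C_{2r}/(s-1/2)$ has {\it good boundary behavior}; cf.\ \cite[Section 2]{Ko08a}. This means that for $\si\searrow1/2$ there is a distributional limit which agrees locally with the Fourier transform of a bounded function vanishing at infinity.

\medskip\noindent{\scshape Weights.} A {\it sieving function} will be any real, even Lipschitz function $E$ that vanishes outside $[-1,1]$. We call it {\it flat} if $E'(\nu)=\cO(|\nu|)$ almost everywhere, and we define
$$\si_E=1\;\;\mbox{if $E$ is flat},\qquad \si_E=3/2-\Theta\;\;\mbox{otherwise}.$$
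The smooth weights of \cite{Ko08a} are flat; the Fej\'er weight $E_F(\nu)=\max(1-|\nu|,0)$ is not. For $\la>0$ put $E^\la(\nu)=E(\nu/\la)$, $A^E=\int_0^1E(\nu)d\nu$ and
$$T^\la(s)=\sum_{m,n}\frac{\La(m)\La(n)}{(mn)^s}E^\la(m-n)=E(0)D_0(s)+2\sum_{h\ge1}E^\la(h)D_h(s).$$

Fix a nonnegative $\om\in C_c^\infty(1/2,2)$ with $\sum_X\om(x/X)=1$ for $x>0$, where $X$ runs over the numbers $2^j$, $j\in\mathbb Z$. Let $\chi(x)=1-\sum_{X\ge2}\om(x/X)$. Then $\chi=1$ on a neighborhood of $[0,1]$ and $\chi=0$ on $[2,\infty)$. The only pole of $\tilde\chi$ is at $0$, with residue $1$, and $\tilde\chi$ decreases rapidly in vertical strips. With $E_0=E^\la-E(0)\chi$, the formula $\tilde E^\la=E(0)\tilde\chi+\tilde E_0$ continues $\tilde E^\la$ to $\re z>-1$, and to $\re z>-2$ for flat $E$. Korevaar's kernel is
\begin{equation}\label{eq:M}
M^\la(z)=\frac2\pi\,\Ga(1-z)\sin(\pi z/2)\,\tilde E^\la(z).
\end{equation}
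If $E$ is piecewise $C^2$, two integrations by parts give, for $\re z>-2$,
\begin{equation}\label{eq:M2}
M^\la(z)=\frac2\pi\,\la^z\,\Ga(-z-1)\sin(\pi z/2)\int_{(0,\infty)}\nu^{z+1}dE'(\nu).
\end{equation}
For $-2+\eps\le\re z\le2$ the only possible poles are simple ones at $1$ (absent if $A^E=0$) and at $-1$ (absent if $E$ is flat). Away from the poles, by Stirling's formula,
\begin{equation}\label{eq:Mbd}
M^\la(z)\ll(|\im z|+1)^{-\re z-3/2}.
\end{equation}

\medskip\noindent{\scshape Known results.} The following facts are in Titchmarsh \cite{Ti86}. There are $\cO(\log T)$ zeros with $T<\ga\le T+1$. One has $1-\be\gg(\log|\ga|)^{-7/10}$ (Vinogradov--Korobov). Ingham's bound $N(\al,T)\ll T^{3(1-\al)/(2-\al)}\log^5T$ has exponent at most $3/2-\al$ for $1/2\le\al\le1$, and therefore
\begin{equation}\label{eq:dens}
\sum_\rho|\ga|^{\be-c}<\infty\qquad(c>3/2).
\end{equation}
Let $\psi(x)=\sum_{n\le x}\La(n)$. For $g\in C_c^\infty(1,\infty)$ von Mangoldt's formula reads
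\begin{equation}\label{eq:vM}
\sum_\rho\tilde g(\rho)=\int g\,d\mu,\qquad d\mu(x)=dx-d\psi(x)-\frac{dx}{x^3-x}.
\end{equation}
Let $x>1$ be at distance $\langle x\rangle>0$ from the set of prime powers, and let $R\ge2$. Gonek's uniform version \cite{Go93} of a formula of Landau gives
\begin{align}\label{eq:LG}
\sum_{0<\ga\le R}x^\rho&\ll x\log(2xR)\log\log3x+(\log x)\min\{R,x/\langle x\rangle\}\\
&\quad+(\log 2R)\min\{R,1/\log x\}.\notag
\end{align}
For $1\le h\le x$ and $x^{2/3}\le y\le x$, the sieve \cite{HR74} provides the bounds
\begin{equation}\label{eq:sieve}
\psi_h(x)\ll\frac{h}{\varphi(h)}\,x,\qquad\psi_h(x+y)-\psi_h(x)\ll\frac{h}{\varphi(h)}\,y.
\end{equation}
Here $h/\varphi(h)$ has bounded averages, and $C_h\ll h/\varphi(h)\ll\log2h$. Finally $\sum_{r\le m}C_{2r}=m+\cO(\log2m)$; see \cite{FG95}.

\section{Results}\label{sec:3}
Put $K(z,w)=\Ga(z)\Ga(w)M^\la(z+w)\cos\{\pi(z-w)/2\}$ and
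\begin{align}\label{eq:Sig}
\Si^\la_R(s)&=E(0)\Big\{\frac{\ze'(s)}{\ze(s)}\Big\}^2+2\,\frac{\ze'(s)}{\ze(s)}\sum_{|\ga|\le R}\tilde E^\la(\rho-s)\\
&\quad+\sum_{|\ga|,\,|\ga'|\le R}K(\rho-s,\rho'-s).\notag
\end{align}
By (\ref{eq:M}) one has $\tilde E^\la(z)=\Ga(z)M^\la(z)\cos(\pi z/2)$. Hence for $E(0)=1$ these are the partial sums of the series (3.1) in \cite{Ko08a}.

\begin{theorem}\label{the:1}
{\rm(i)} Let $E$ be any sieving function and $\la>0$. As $R\to\infty$ through all real values, $\Si^\la_R(s)$ converges locally uniformly for $1/2<\si<\si_E$ to a holomorphic function $\Si^\la(s)$, and
\begin{equation}\label{eq:main}
T^\la(s)=\Si^\la(s)-2A^E\la\Big\{\frac1{2s-1}+2\,\frac{\ze'(2s)}{\ze(2s)}\Big\}+H^\la(s).
\end{equation}
The remainder $H^\la$ is holomorphic for $0<\si<\si_E$. On compact subsets of $\{1/2\le\si<\si_E\}$ it is $\cO(\la\log\la)$ as $\la\to\infty$.

{\rm(ii)} For $E=E_F$, the number $\si_E=3/2-\Theta$ cannot be replaced by any larger number $\le1$. In particular, the conclusion of {\rm(i)} holds on $\{1/2<\si<1\}$ for all sieving functions if and only if RH is true.
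\end{theorem}

The middle term in (\ref{eq:main}) has principal part $A^E\la/(s-1/2)$ at $1/2$; its other poles in $\si>0$ are at the points $\rho/2$. Removal of $D_0$ and the odd differences, as in \cite[Section 5]{Ko08a}, thus gives back Korevaar's main theorem. By \cite{Op26}, formula (\ref{eq:main}) holds for {\it every} sieving function when $1/2<\si<5/8$.

Next let $Z=\rho+\overline\rho'-2s$ and define
\begin{equation}\label{eq:Pi}
\Pi^\la(s)=\lim_{R\to\infty}\,2\pi\sum_{\substack{0<\ga,\,\ga'\le R\\|\ga-\ga'|<\ga^{1/2}}}\ga^{Z-1}M^\la(Z).
\end{equation}
Under RH one has $Z=1-2s+i(\ga-\ga')$, and (\ref{eq:Pi}) is the pair-correlation sum of \cite[Theorem 3.4]{Ko08a}.

\begin{theorem}\label{the:2}
Let the sieving function $E$ be piecewise $C^2$. Then the limit $(\ref{eq:Pi})$ exists locally uniformly for $1/2<\si<\si_E$, and $\Si^\la-\Pi^\la$ has a meromorphic continuation to $\{1/4<\si<\si_E\}$. Poles can occur only at points $(\rho+\rho'-1)/2$, hence not for $\si\ge1/2$. There are no poles if $A^E=0$.
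\end{theorem}

A weight of mean zero isolates one difference; a similar device is used in \cite{Le26}, \cite{GWX26}. Let $\Pi_r(s)$ denote the limit (\ref{eq:Pi}) with $M^\la(z)$ replaced by
$$M_r(z)=\frac2\pi\,\Ga(-z-1)\sin(\pi z/2)\sum_{j=0}^3(-1)^j\binom3j(2r-1+j)^{z+1}.$$

\begin{corollary}\label{cor:1}
For every $r\ge1$, with no hypothesis, $D_{2r}(s)-\frac12\Pi_r(s)$ extends holomorphically to $\{1/4<\si<1\}$. The PPC for the single difference $2r$ is true if and only if $\Pi_r(s)-2C_{2r}/(s-1/2)$ has good boundary behavior.
\end{corollary}

Absolute convergence, on the other hand, is tied to the density hypothesis $N(\al,T)\ll T^{2-2\al+\eps}$, $1/2\le\al\le1$.

\begin{proposition}\label{prop:1}
Let $E\not\equiv0$ be flat and piecewise $C^2$. The double series in $(\ref{eq:Sig})$ converges absolutely at all points $s\ne\rho$ of the strip $\{1/2<\si<1\}$ if and only if the density hypothesis is true.
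\end{proposition}

\noindent{\scshape Montgomery's function.} As in \cite{BGST24} we use the form
$$F(x,T)=\sum_{0<\ga,\,\ga'\le T}\frac{4\,x^{\rho+\overline\rho'-1}}{4-(\rho+\overline\rho'-1)^2},$$
which is Montgomery's sum if RH holds. Define
$$\kappa(\xi)=\int_0^\infty\min(1,y^{-4})\sin\xi y\,dy,\qquad
\Phi(t)=-\frac23+\frac1\pi\sum_{r=1}^\infty\frac{C_{2r}}r\,\kappa(2rt).$$
Integration by parts gives $\kappa(\xi)\ll1/\xi$ and $\kappa'(\xi)\ll1/\xi^2$, so that $\Phi\in C^1(0,\infty)$. Introduce the remainder $\De_x$ by
\begin{equation}\label{eq:De}
F(x,T)=\frac T{2\pi}\log x+x\,\Phi(T/x)+x\,\De_x(T/x).
\end{equation}

\begin{theorem}\label{the:3}
{\rm(i)} With no hypothesis, the following are equivalent:

{\rm(a)} the PPC holds for every $r$;

{\rm(b)} $\De_x\to0$ in measure on $(\pi/2,\pi)$ as $x\to\infty$;

{\rm(c)} $\De_x\to0$ in $L^2(I)$ for every compact interval $I\subset(0,\infty)$.

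\noindent{\rm(ii)} If $\Theta<1$, as given by \cite{Op26}, the following are also equivalent:

{\rm(d)} for some $B$ and $\de>0$, $\;\psi_{2r}(x)-2C_{2r}x\ll r^Bx^{1-\de}$ for all $r,\,x\ge1$;

{\rm(e)} for some $\de>0$, $\;\De_x(t)\ll x^{-\de}$ uniformly for $1\le t\le4$.

\noindent If {\rm(e)} holds with $\de<1-\Theta$, the remainder in {\rm(d)} is $\cO(r^4x^{1-\de/2})$.
\end{theorem}

\noindent{\scshape Conditional abundance.} Theorem 3.6 of \cite{Ko08a} bounds an upper limit from below, under a hypothesis for $\la\to\infty$. A hypothesis on one short interval controls both the upper and the lower limit.

\begin{corollary}\label{cor:2}
Suppose that $\De_x\to0$ in measure on $(\pi-\al,\pi)$ for some $\al\in(0,\pi/2)$. Then for every $m$ and all sufficiently large $x$,
$$\frac1m\sum_{r\le m}\frac{\pi_{2r}(x)}{x/\log^2x}=2+\cO_\al\Big(\frac{\log2m}m\Big).$$
\end{corollary}

\section{Mellin representation for $K(z,w)$}\label{sec:4}
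Let $\re z,\,\re w>0$ and $\re(z+w)<1$. Euler's beta integral gives
$$\iint_{x>y>0}E^\la(x-y)x^{z-1}y^{w-1}dx\,dy=\tilde E^\la(z+w)\frac{\Ga(w)\Ga(1-z-w)}{\Ga(1-z)}.$$
Add the integral over $y>x>0$. By the reflection formula, the sum formula for $\sin\pi z+\sin\pi w$ and (\ref{eq:M}), the result is $K(z,w)$.

To continue this identity we introduce
$$G(x,y)=E^\la(x-y)-\chi(x)E_0(y)-E_0(x)\chi(y)-E(0)\chi(x)\chi(y).$$
This function is bounded and Lipschitz on the closed quadrant. It vanishes on both axes and for $|x-y|>\la+2$, and it equals $E^\la(x-y)$ for $x,y\ge2$. For $x,y\le1$ it equals $E^\la(x-y)-E^\la(x)-E^\la(y)+E(0)$. Hence
\begin{equation}\label{eq:G}
G(x,y)\ll\min(x,y),\quad\mbox{and}\quad G(x,y)\ll xy\;\;\mbox{for flat }E.
\end{equation}
All these bounds are uniform for $\la\ge1$. The integral $\tilde G(z,w)$ thus converges absolutely in the tube where $\re z,\,\re w>-1$ and $-1<\re(z+w)<1$; for flat $E$ the lower bound on $\re(z+w)$ may be dropped. By analytic continuation, throughout the tube,
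\begin{equation}\label{eq:K}
K(z,w)=\tilde G(z,w)+\tilde\chi(z)\tilde E_0(w)+\tilde E_0(z)\tilde\chi(w)+E(0)\tilde\chi(z)\tilde\chi(w).
\end{equation}
Since $\be\ge1-\Theta$, the tube contains all points $(\rho-s,\rho'-s)$ with $1/2<\si<\si_E$. Substitution into (\ref{eq:Sig}) gives
\begin{equation}\label{eq:dec}
\Si^\la_R(s)=E(0)L_R(s)^2+2L_R(s)J_R(s)+\sum_{|\ga|,\,|\ga'|\le R}\tilde G(\rho-s,\rho'-s),
\end{equation}
where
$$L_R(s)=\frac{\ze'(s)}{\ze(s)}+\sum_{|\ga|\le R}\tilde\chi(\rho-s),\qquad J_R(s)=\sum_{|\ga|\le R}\tilde E_0(\rho-s).$$
In $L_R$ the poles at the zeros with $|\ga|\le R$ cancel. Hence $L_R$ converges locally uniformly for $0<\si<1$ to a holomorphic function, independent of $\la$.

\section{Square partial sums over the zeros}\label{sec:5}
For $R\ge2$ let $U_R(x)=\sum_{|\ga|\le R}x^{\rho-1}$ and
$$S_R(g)=\sum_{|\ga|,\,|\ga'|\le R}\tilde g(\rho,\rho')=\iint g(x,y)U_R(x)U_R(y)\,dx\,dy.$$
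Divide (\ref{eq:LG}) by $x$ and integrate to obtain
\begin{equation}\label{eq:U1}
\int_n^{n+1}|U_R(x)|dx\ll\log^2(nR)\qquad(n\ge1).
\end{equation}
The symmetry $\rho\mapsto1-\rho$ gives $U_R(1/x)=xU_R(x)$, and so
\begin{equation}\label{eq:U2}
\int_{X/2}^{2X}|U_R(x)|dx\ll\log^2(R/X)\qquad(X\le1).
\end{equation}
These two inequalities will take the place of RH.

\begin{lemma}\label{lem:1}
Let $g$ have Lipschitz constant $B$ and support in $[1/V,V]^2$, where $V\ge2$. Then $S(g)=\lim S_R(g)$ exists and
$$S_R(g)-S(g)\ll BV^4R^{-1/3}.$$
If the support lies in $(1,\infty)^2$, then $S(g)=\iint g\,d\mu\,d\mu$. The same holds in one variable.
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(-1/2,1/2)$ with integral $1$. Put $\de=R^{-1/2}$ and
$$g_\de(x,y)=\iint g(xe^{-\de u},ye^{-\de v})\theta(u)\theta(v)\,du\,dv.$$
Let $R\le R'\le2R$. Since $g-g_\de\ll BV\de$, it follows from (\ref{eq:U1}) and (\ref{eq:U2}) that $S_{R'}(g-g_\de)\ll BV^3\de\log^4(VR)$. Furthermore
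$$\tilde g_\de(\rho,\rho')\ll BV^3(1+\de|\ga|)^{-6}(1+\de|\ga'|)^{-6}.$$
Thus the series $S(g_\de)$ converges absolutely, and its terms with $\max(|\ga|,|\ga'|)>R$ contribute $\cO(BV^3/R)$ in absolute value. Hence
$$S_{R'}(g)=S(g_\de)+\cO(BV^4R^{-1/3}).$$
Summing the resulting bounds for $S_{2R}(g)-S_R(g)$ over $R,\,2R,\,4R,\ldots$ one obtains the first assertion, and also $S(g)=\lim S(g_\de)$. For the second, apply (\ref{eq:vM}) to $g_\de$ in each variable and let $\de\to0$. The proof in one variable is identical.
\end{proof}

\begin{lemma}\label{lem:2}
Let $X,Y\le1$ and let $g$ be Lipschitz, with support in $[X/2,2X]\times[Y/2,2Y]$. If $|x\,\partial g/\partial x|\le B_1$ and $|y\,\partial g/\partial y|\le B_2$, then
$$S_R(g)\ll(XY)^{1-\Theta}(B_1B_2)^{1/2}\log^3R.$$
\end{lemma}

\begin{proof}
We bound $\sum|\tilde g(\rho,\rho')|$. Rescaling produces factors $X^\be Y^{\be'}\le(XY)^{1-\Theta}$, so we may take $X=Y=1$. Let $f$ be bounded, with support in $[1/2,2]^2$. Then $|\tilde f(\rho,\rho')|^2$ is at most the mean of $|\tilde f|^2$ over the unit polydisc about $(\rho,\rho')$. No point lies in more than $\cO(\log^2R)$ of these polydiscs. Plancherel's theorem on vertical lines therefore gives
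$$\sum_{|\ga|,\,|\ga'|\le R}|\tilde f(\rho,\rho')|^2\ll\sup|f|^2\,\log^2R.$$
Apply this to $x\,\partial g/\partial x$ and $y\,\partial g/\partial y$, whose transforms are $-z\tilde g$ and $-w\tilde g$. By Cauchy's inequality, $\sum|\rho\rho'||\tilde g(\rho,\rho')|^2\ll B_1B_2\log^2R$. Since $\sum|\rho\rho'|^{-1}\ll\log^4R$, a second application of Cauchy's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{the:1}}\label{sec:6}
\noindent{\scshape Convergence.} We may assume $\la\ge1$, since $E^\la$ is itself a sieving function when $\la<1$. Let $s$ lie in a compact subset of $\{0<\si<\si_E\}$. For integral powers $X,\,Y$ of $2$ set
$$g_{X,Y}(x,y)=\om(x/X)\,\om(y/Y)\,G(x,y)(xy)^{-s}$$
and $V=2\max(X,1/X,Y,1/Y)$. For $\si>1/2$ the double sum in (\ref{eq:dec}) equals $\sum_{X,Y}S_R(g_{X,Y})$. We claim that $S_R(g_{X,Y})\ll Q\log^4(VR)$, with $Q$ as follows.

(I) $X,Y\ge2$. Only pairs with $X\asymp_\la Y$ occur. By (\ref{eq:U1}) one may take $Q=X^{1-2\si}$, with an implied constant depending on $\la$.

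(II) $X\le1<Y$, or the reverse. Only pairs with $\max(X,Y)\ll\la$ occur. By (\ref{eq:G}), (\ref{eq:U1}) and (\ref{eq:U2}) one may take $Q=(XY)^{1-\si}$.

(III) $X,Y\le1$. Here $Q=(XY)^{\si_E-\si}$. For flat $E$ this follows from (\ref{eq:G}) and (\ref{eq:U2}). Otherwise use Lemma \ref{lem:2}, where (\ref{eq:G}) allows $B_1\ll X(XY)^{-\si}$ and $B_2\ll Y(XY)^{-\si}$.

The Lipschitz constant of $g_{X,Y}$ is $\cO(V^3)$. By Lemma \ref{lem:1}, $S_R(g_{X,Y})$ converges uniformly in $s$, and it varies by $\cO(V^{-3})$ for $R\ge V^{30}$. As $Q\gg V^{-2}$, we conclude that
$$S_R(g_{X,Y})\ll Q\log^4V\qquad\mbox{uniformly in }R.$$
These majorants are summable, in case (I) provided $\si>1/2$. We may thus pass to the limit term by term. The limits from (II) and (III) add up to a function that is holomorphic for $0<\si<\si_E$ and is $\cO(\la^{1-\si}\log^42\la)=\cO(\la)$. The function $E_0$ is bounded and Lipschitz, and it vanishes at $0$ and beyond $\la+2$. Hence the same argument in one variable, with $Q=X^{1-\si}$, shows that $J_R$ tends to a holomorphic function which is $\cO(\la)$. By (\ref{eq:dec}) this proves the convergence of $\Si^\la_R$.

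\medskip\noindent{\scshape The limit.} Call a function {\it negligible} if it has the properties asserted for $H^\la$. All contributions other than (I) are negligible. By Lemma \ref{lem:1}, case (I) contributes
$$\iint\{1-\chi(x)\}\{1-\chi(y)\}G(x,y)(xy)^{-s}d\mu(x)d\mu(y).$$
The part where $x<2$ or $y<2$ is entire and $\cO(\la)$. The parts that involve the measure $dx/(x^3-x)$ converge for $\si>0$ and are also $\cO(\la)$. There remains
$$T^\la(s)+\int_{[2,\infty)}x^{-s}k(x)\{dx-2d\psi(x)\},\qquad k(x)=\int_2^\infty E^\la(x-y)y^{-s}dy.$$
Treating $x\le2\la+2$ and $x>2\la+2$ separately, one finds
$$k(x)=2A^E\la x^{-s}+\cO\{\la x^{-\si}\min(1,\la/x)\}.$$
Since $\psi(x)\ll x$, the $\cO$-term gives a negligible function. The first term gives
$$2A^E\la\Big\{\frac{2^{1-2s}}{2s-1}+2\,\frac{\ze'(2s)}{\ze(2s)}\Big\},$$
and replacing $2^{1-2s}$ by $1$ is a negligible change. This proves (i).

\medskip\noindent{\scshape Sharpness.} For $E_F$, formula (\ref{eq:M2}) becomes
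$$M^\la(z)=(2/\pi)\la^z\Ga(-z-1)\sin(\pi z/2),$$
with a simple pole at $-1$. Suppose that some zero has real part $\be_0<1/2$, and put $s_0=\be_0+1/2$. The terms of (\ref{eq:Sig}) which are singular at the real point $s_0$ are those with $\rho+\rho'=2\be_0$. For them $z=\rho-s_0$ and $w=\rho'-s_0$ have sum $-1$, so that
$$\Ga(z)\Ga(w)\cos\{\pi(z-w)/2\}=\pi/(zw).$$
Now $\re(zw)=(\be-s_0)(\be'-s_0)+\ga^2>0$, hence the residues cannot cancel. The given zero and its conjugate form such a pair. Thus every $\Si^\la_R$ with large $R$ has a pole at $s_0$, with residue bounded away from $0$. If $\Theta>1/2$, the points $s_0$ have infimum $3/2-\Theta$. This proves (ii). \qed

\section{Reduction to a pair-correlation series}\label{sec:7}
\begin{proof}[Proof of Theorem \ref{the:2}]
Call $(\rho,\overline\rho')$ and $(\overline\rho',\rho)$ {\it close pairs} if $\ga,\ga'>0$ and $|\ga-\ga'|<\ga^{1/2}$. The points $(\rho+\rho'-1)/2$ that come from the other pairs $(\rho,\rho')$ form a set $\mathcal D$ without finite limit point. Let $s$ lie in a compact subset of $\{1/4<\si<\si_E\}$ which avoids $\mathcal D$ and the zeros. We show that the series for $\Si^\la-\Pi^\la$ converges absolutely and uniformly, when corresponding terms are combined.

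By (\ref{eq:M}) and (\ref{eq:M2}) the terms of the single sum in (\ref{eq:Sig}) are $\cO(\ga^{-2})$. Write $c=\be+\be'-2\si$. Then $-2+\eps\le c<3/2$, and $c\ge-1+\eps$ if $E$ is not flat. For pairs that are not close, Stirling's formula and (\ref{eq:Mbd}) give
\begin{equation}\label{eq:Kbd}
K(\rho-s,\rho'-s)\ll|\ga|^{\be-\si-1/2}|\ga'|^{\be'-\si-1/2}(|\ga+\ga'|+1)^{-c-3/2}.
\end{equation}

(1) {\it Close pairs.} Put $z=\rho-s$, $w=\overline\rho'-s$ and $d=|\ga-\ga'|+1$, so that $Z=z+w$. The reflection formula gives
\begin{equation}\label{eq:refl}
\Ga(z)\Ga(w)\cos\{\pi(z-w)/2\}=\pi\,\frac{\Ga(z)}{\Ga(z+1-Z)}\cdot\frac{\cos\pi(Z/2-w)}{\sin\pi w}.
\end{equation}
For large $\ga$ the last quotient is $e^{-\pi i(Z-1)/2}\{1+\cO(e^{-\ga})\}$. On the segment from $z+1-Z$ to $z$ one has $\Ga'/\Ga=\log(i\ga)+\cO(d/\ga)$. Hence (\ref{eq:refl}) equals $\pi\ga^{Z-1}\{1+e(s)\}$, with $e(s)\ll d^2/\ga$ uniformly for bounded $s$. Moreover (\ref{eq:refl}) shows, for every close pair, that $e(s)=0$ when $Z=1$. Thus $e(s)M^\la(Z)$ is regular there. By (\ref{eq:Mbd}), and the maximum principle near $Z=1$,
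$$K(z,w)-\pi\ga^{Z-1}M^\la(Z)\ll\ga^{c-2}d^{1/2-c}\ll\ga^{c/2-5/4}/d,$$
because $d\ll\ga^{1/2}$ and $c<3/2$. The symmetry of $K$ accounts for the factor $2$ in (\ref{eq:Pi}).

(2) {\it Other pairs $(\rho,\overline\rho')$ with $\ga,\ga'>0$ and $1/2\le\ga'/\ga\le2$, and their transposes.} Here $1\ll\ga/d\ll\ga^{1/2}$. By (\ref{eq:Kbd}) the term is
$$\ll\ga^{c-1}d^{-c-3/2}=\ga^{-3/2}(\ga/d)^{c+1/2}/d\ll(\ga^{-3/2}+\ga^{c/2-5/4})/d.$$

In both cases $\ga^{c/2}\ll\ga^{\be-\si}+(\ga')^{\be'-\si}$, and the sum of $1/d$ over either zero, with the other fixed, is $\cO(\log^2\ga)$. The total is therefore majorized by
$$\sum_{\ga>0}(\ga^{-3/2}+\ga^{\be-\si-5/4})\log^2\ga,$$
which converges for $\si>1/4$ by (\ref{eq:dens}).

(3) {\it All remaining pairs $(\rho,\rho')$.} By symmetry let $|\ga'|\le|\ga|$. Then $|\ga+\ga'|\asymp|\ga|$. With $b=\be'-\si\ge-1+\eps$, the bound (\ref{eq:Kbd}) becomes $|\ga|^{-b-2}|\ga'|^{b-1/2}$. The sum over $|\ga|\ge|\ga'|$ is $\cO(|\ga'|^{-3/2}\log|\ga'|)$, which is summable over $\rho'$.

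It remains to look at the excluded points. Formula (\ref{eq:dec}) persists for $1/4<\si<\si_E$ if $\tilde G$ is continued by (\ref{eq:K}). Points $(\rho-s,\rho'-s)$ with a zero coordinate lie in the tube where $\tilde G$ is holomorphic. Hence in a bounded region and for large $R$, poles of $\Si^\la_R$ can come only from the pole of $M^\la$ at $1$. For close pairs these cancel in the difference, by (1). The partial sums of $\Si^\la-\Pi^\la$ thus have at most simple poles on $\mathcal D$, and none if $A^E=0$. The maximum principle on small circles about the excluded points, together with Theorem \ref{the:1}, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Take $\la=2r+2$. Let $E^\la$ be even and linear between consecutive integers, equal to $1$ at $\pm2r$, to $-1$ at $\pm(2r+1)$ and to $0$ at the other integers. Then $E$ is flat and $A^E=0$, while $M^\la=M_r$ by (\ref{eq:M2}). Also $T^\la=2D_{2r}-2D_{2r+1}$, and $D_{2r+1}$ is holomorphic for $\si>0$. Now apply Theorems \ref{the:1} and \ref{the:2} and the Tauberian criterion of Section \ref{sec:2}.
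\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1}]
The density hypothesis is equivalent to the convergence of $\sum_{\ga>0}\ga^{2\be-2\si-1}$ for every $\si>1/2$. By the proof of Theorem \ref{the:2} we may consider the series (\ref{eq:Pi}) instead of (\ref{eq:Sig}). Since $\ga^{1/2}\ll\ga/d\le\ga$, its terms are
$$\ll\ga^{-1}(\ga/d)^cd^{-3/2}\ll(\ga^{c-1}+\ga^{c/2-1})d^{-3/2}.$$
Their sum is $\ll\sum(\ga^{2\be-2\si-1}+\ga^{\be-\si-1})\log\ga$, which is finite by the density hypothesis and (\ref{eq:dens}). Conversely, choose $\tau\ne0$, not an ordinate, such that $M^\la$ has no zero with imaginary part $-2\tau$. Then for fixed $\si$ the terms with $\rho'=\rho$ have modulus $\gg\ga^{2\be-2\si-1}$.
\end{proof}

\section{Montgomery's function and prime pairs}\label{sec:8}
Fix a compact interval $I\subset(0,\infty)$, on which constants may depend. Let $x$ be large and $T=tx$ with $t\in I$. Put
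$$a(u)=\min(u,1/u),\qquad b_n=\frac{\La(n)}{\sqrt n}\,a(n/x),\qquad P(v)=\sum_nb_nn^{-iv}.$$
The first lemma follows \cite{Mo73} and \cite{BGST24}, but keeps the term of order $x$.

\begin{lemma}\label{lem:3}
There is a function $\eps(x)\to0$, with $x^{-1/2}\le\eps(x)\ll x^{\Theta-1}\log^3x$, such that $\sum b_n^2=\log x+\cO\{\eps(x)\}$ and
\begin{equation}\label{eq:FP}
F(x,T)=\frac1{2\pi}\int_0^T|P(v)|^2dv-\frac23\,x+\cO\{x\eps(x)\}.
\end{equation}
\end{lemma}

\begin{proof}
One has $\int_0^\infty a(u/x)^2\log u\,du/u=\log x$. The first formula thus follows by partial summation from the prime number theorem, with its remainders $\cO(ue^{-c\sqrt{\log u}})$ and $\cO(u^\Theta\log^2u)$.

For a zero $\rho$, and also for $\rho=1$, set
$$k_\rho(v)=\int_0^\infty a(u/x)u^{\rho-3/2-iv}du=\frac{2x^{\rho-1/2-iv}}{1-(\rho-1/2-iv)^2}.$$
Let $P_1$ be the sum of the $k_\rho$ over $0<\ga\le T$, and $P_2$ the sum over the other zeros. Plancherel's theorem gives $\int_{\mathbb R}|P_1|^2=2\pi F(x,T)$ and $\int_0^\infty|k_1|^2=4\pi x/3$. In the formula
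$$P(v)=-\frac1{2\pi i}\int_{\re z=3/4}\frac{\ze'}{\ze}(1/2+iv+z)\frac{2x^z}{1-z^2}\,dz$$
move the path to $\re z=-3/4$. For $0\le v\le T$ this shows that
$$k_1-P=P_1+P_2+\cO(x^{-3/4}\log x).$$

Let $\eta$ be the maximum of $x^{\be-1}$ for $|\ga|\le x^2$. Then $x^{-1/2}\le\eta\le x^{\Theta-1}$, and $\eta\log^3x\to0$ by the zero-free region. Put $V=x^{1/2}\eta\log x$ and $d=1+\min(|v|,|v-T|)$. Since $k_\rho(v)\ll x^{\be-1/2}/\{1+(v-\ga)^2\}$, we have $P_1\ll V$ and $P_2\ll V/d$ on $[0,T]$, and $P_1\ll V/d$ off that interval. Therefore
$$2\pi F(x,T)=\int_0^T|P-k_1|^2dv+\cO(V^2\log x+x^{1/4}V\log x).$$
Finally $|P-k_1|^2=|P|^2-|k_1|^2+\cO(V|k_1|)$ on $[0,T]$, and $k_1(v)\ll x^{1/2}/(1+v^2)$. All errors are $\cO(x\eta\log^3x)$.
\end{proof}

For $m>n$ write $h=m-n$ and $\ell=\log(m/n)$. Expanding $|P|^2$ in (\ref{eq:FP}) we obtain
\begin{equation}\label{eq:W}
\De_x(t)=\frac{W(x,T)-W_0(x,T)}{\pi x}+\cO\{\eps(x)\},
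\end{equation}
where
\begin{align*}
W(x,T)&=\sum_{m>n}b_mb_n\frac{\sin T\ell}\ell,\\
W_0(x,T)&=x\sum_{h\ge1}\frac{2C_h}h\,\kappa(ht)=\sum_{h\ge1}\frac{2C_h}h\int_0^\infty a(u/x)^2\sin\frac{Th}u\,du.
\end{align*}
Let $e_h(u)=\psi_h(u)-2C_hu$. The next two lemmas bound $\De_x$ in terms of the remainders $e_h$, and conversely.

\begin{lemma}\label{lem:4}
For $2\le Y\le x^{1/10}$,
$$\|\De_x\|_{L^2(I)}\ll Y^{-1/4}+\eps(x)+\frac1x\sum_{h\le Y}\,\sup_{u\le xY}|e_h(u)|.$$
\end{lemma}

\begin{proof}
{\it Differences $h>Y$.} Their share in $W_0/x$ is $\cO(1/Y)$. For $j\ge0$ let $B_j$ be the sum of the products $b_mb_n$ with $h>Y$ and $j\le x\ell<j+1$. Let $s_k$ be the sum of the $b_n$ with $k\le x\log n<k+1$. Then
$$B_j\le\sum_ks_k(s_{k+j}+s_{k+j+1})\le2\sum_ks_k^2\ll\sum_nb_n^2(1+n/x)\ll\log^2x.$$

For $j\le x^{1/10}$ we can do better. Here $h\le2(j+1)n/x$, so that $n\ge n_0=xY/(2j+2)$. Consider $N\le n<2N$ with $N\ge n_0$. Then $h\le4(j+1)N/x$. For given $h$, the number $n=h/(e^\ell-1)$ is confined to an interval of length $\cO\{N/(j+1)\}$, and $N/(j+1)\ge(2N)^{2/3}$. By (\ref{eq:sieve}) these $n$ contribute
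$$\ll\frac{a(N/x)^2}N\cdot\frac{(j+1)N}x\cdot\frac N{j+1}=\min\{(N/x)^3,\,x/N\}.$$
Summation over $N=2^kn_0$ gives $B_j\ll\min\{1,(j+1)/Y\}$.

For an absolutely convergent exponential sum, Gallagher's lemma \cite[Lemma 1]{Ga70} implies
$$\int_I\Big|\sum_\xi c(\xi)e^{it\xi}\Big|^2dt\ll\sum_j\Big(\sum_{j\le\xi<j+1}|c(\xi)|\Big)^2.$$
Apply it with $\xi=x\ell\ge1$; the terms with $\xi<1$ give $\cO(B_0)$ directly. The share of $h>Y$ in $W/x$ thus has squared norm
$$\ll\sum_{j\ge0}\frac{B_j^2}{(j+1)^2}\ll\frac1Y+x^{-1/10}\log^4x\ll Y^{-1/2}.$$

{\it Differences $h\le Y$.} For $n\ge h$ one has
$$\frac{a(m/x)a(n/x)}{\sqrt{mn}}\,\frac{\sin T\ell}\ell=\frac{a(n/x)^2}h\Big\{\sin\frac{Th}n+\cO\Big(\frac hn+\frac{xh^2}{n^2}\Big)\Big\},$$
while for $n<h$ the left side and the main term are both $\cO(Y/x^2)$. The share of $h$ in $(W-W_0)/x$ is therefore
$$\frac1x\int_0^\infty\frac{a(u/x)^2}h\sin\frac{Th}u\;de_h(u)+\cO\Big(\frac{Y\log^2x}x\Big).$$
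By (\ref{eq:sieve}) the range $u>xY$ contributes $\cO\{1/(\varphi(h)Y)\}$. The integrand vanishes at $0$, and its total variation is bounded uniformly in $h$ and $x$. Integrate by parts over $(0,xY]$ and sum over $h\le Y$.
\end{proof}

\begin{lemma}\label{lem:5}
Let $f\in C^\infty$ have support in $I$, and put $f^*(\xi)=\int f(t)\sin\xi t\,dt$. Let $\Om\in C_c^\infty(1/2,3)$ and
$$d_r(X)=\frac1X\int\Om(u/X)\,de_{2r}(u).$$
Then for large $X$,
$$\sum_{r=1}^\infty\frac{f^*(2r)}r\,d_r(X)\ll\|f\|_{C^3}\|\Om''\|_{L^1}\sup_{X/2\le x\le3X}\big\{\|\De_x\|_{L^1(I)}+\eps(x)\big\}.$$
\end{lemma}

\begin{proof}
Normalize both norms to $1$, so that $\Om,\,\Om'\ll1$ and $f^*(\xi),\,(f^*)'(\xi)\ll(1+\xi)^{-3}$. Regard $x$ and $T$ as independent variables and set
$$q(x,T)=\frac1x\,\Om(x/X)f(T/x),\qquad q_1=4q-\Big(x\frac\partial{\partial x}\Big)^2q.$$
By (\ref{eq:W}), the integral $\iint(W-W_0)q_1\,dT\,dx/x$ is $\ll X$ times the supremum in the lemma. We now evaluate this integral.

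As a function of $x$, the product $a(m/x)a(n/x)$ equals $x^2/(mn)$, $n/m$ and $mn/x^2$ on the three intervals determined by $n\le m$. Two integrations by parts in $\log x$ give
$$\int_0^\infty a(m/x)a(n/x)\,q_1\frac{dx}x=\frac{2n}m\Big\{q(n,T)+q(m,T)+2\int_n^mq(u,T)\frac{du}u\Big\}.$$
Using this with $m=n=u$ we find
\begin{equation}\label{eq:W0}
\iint W_0\,q_1\,dT\frac{dx}x=4\sum_h\frac{f^*(h)}h\int\Om(u/X)\,2C_h\,du.
\end{equation}
The corresponding integral of $W$ equals
$$\sum_{m>n}\frac{\La(m)\La(n)}{\sqrt{mn}\,\ell}\cdot\frac{2n}m\Big\{p(n)+p(m)+2\int_n^mp(u)\frac{du}u\Big\},$$
where $p(u)=\Om(u/X)f^*(u\ell)$. Only terms with $n<3X$ and $m>X/2$ occur. Those with $m>2n$ are $\ll X^{-3}n^{1/2}m^{-3/2}\log^2m$, and their sum is $\cO(1)$. In the other terms $n\asymp X$, and for $n\le u\le m$ one has $u\ell\asymp h$ and $u\ell=h+\cO(h^2/X)$. Such a term therefore equals
$$\La(m)\La(n)\Big\{\frac{4f^*(h)}h\,\Om(n/X)+\cO\Big(\frac1{h^2X}\Big)\Big\}.$$
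The errors add up to $\cO(\log^2X)$. With the same error we may restore the main terms with $h>n$ and omit those with odd $h$. Subtracting (\ref{eq:W0}) we obtain
$$\iint(W-W_0)q_1\,dT\frac{dx}x=2X\sum_r\frac{f^*(2r)}r\,d_r(X)+\cO(\log^2X).$$
The last term is absorbed because $\eps(x)\ge x^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{the:3} and conditional abundance}\label{sec:9}
\begin{proof}[Proof of part {\rm(i)}]
Assume (a). Then $e_h(u)=o(u)$ for every $h$. Let first $x\to\infty$ and then $Y\to\infty$ in Lemma \ref{lem:4} to obtain (c). Clearly (c) implies (b).

Assume (b). Lemma \ref{lem:4} with $Y=2$ and (\ref{eq:sieve}) show, with no hypothesis, that $\|\De_x\|_{L^2(I)}$ is bounded. Hence convergence in measure implies convergence in $L^1$. Fix $\Om$ with $0\le\Om\le1$. By Lemma \ref{lem:5},
\begin{equation}\label{eq:lim}
\sum_r\frac{f^*(2r)}r\,d_r(X)\to0\qquad(X\to\infty)
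\end{equation}
for every $f\in C_c^\infty(\pi/2,\pi)$. Moreover
\begin{equation}\label{eq:dr}
d_r(X)\ll\log2r
\end{equation}
with an absolute constant. For $2r\le X$ this follows from (\ref{eq:sieve}), and for $2r>X$ from $\psi(3X)\ll X$. Thus $\sum|d_r(X)/r|^2$ is bounded. The functions $\sin2rt$ are orthogonal on $(\pi/2,\pi)$, with equal norms. By the inequalities of Cauchy and Bessel, (\ref{eq:lim}) extends to all $f\in L^2(\pi/2,\pi)$. The choice $f(t)=\sin2rt$ gives $d_r(X)\to0$. Since $\psi_{2r}$ is nondecreasing, we may let $\Om$ approximate the indicator function of $(1,2]$ from above and below. It follows that $e_{2r}(2X)-e_{2r}(X)=o(X)$, and dyadic summation gives (a).
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
Assume (d) and take $I=[1/2,5]$. Lemma \ref{lem:4}, with $Y$ a small power of $x$, gives $\|\De_x\|_{L^2(I)}\ll x^{-c}$ for some $c>0$. By (\ref{eq:FP}), the function $\De_x(t)+\Phi(t)+(t/2\pi)\log x$ differs by $\cO\{\eps(x)\}$ from a nondecreasing function of $t$. Compare its value at $t\in[1,4]$ with its means over $[t-\eta,t]$ and $[t,t+\eta]$. This gives
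$$\De_x(t)\ll\eta^{-1/2}x^{-c}+\eta\log x+\eps(x),$$
and (e) follows on taking $\eta=x^{-c}$.

Now assume (e); we may suppose $\de<1-\Theta$. Choose $f_0\in C_c^\infty(1,4)$ such that
$$\sum_{k\in\mathbb Z}\{f_0(k\pi+t)+f_0(k\pi-t)\}=1.$$
To obtain it, take a nonnegative test function that is positive on $[\pi/2,\pi]$ and divide it by the corresponding sum. For $f(t)=f_0(t)\sin2rt$ one has $\|f\|_{C^3}\ll r^3$ and
$$f^*(2j)=\int_0^{\pi/2}\sin2rt\,\sin2jt\,dt,$$
which is $\pi/4$ for $j=r$ and $0$ for other $j\ge1$. Lemma \ref{lem:5} now gives $d_r(X)\ll r^4\|\Om''\|_{L^1}X^{-\de}$. Approximate the indicator function of $(1,2]$ from both sides by functions $\Om$ with transitions of width $\eta$ and $\|\Om''\|_{L^1}\ll1/\eta$. Then
$$e_{2r}(2X)-e_{2r}(X)\ll r^4(\eta X+X^{1-\de}/\eta).$$
Take $\eta=X^{-\de/2}$ and sum dyadically; for bounded $X$ one has $e_{2r}(X)\ll\log2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
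As in part (i), relation (\ref{eq:lim}) holds for all $f\in L^2(\pi-\al,\pi)$. Fix a smooth even function $\theta$ of period $\pi$, with $\theta(0)=1$, that vanishes on $[\al,\pi-\al]$. Write
$$g(t)=\theta(t)\sum_{|k|\le m}e^{2ikt}=\sum_kg_ke^{2ikt}.$$
The Fourier coefficients of $\theta$ decrease rapidly and have sum $1$. Hence for $r\ge1$, the coefficient $g_r$ differs by $\cO\{(|r-m|+1)^{-2}\}$ from $1$ if $r\le m$, and from $0$ if $r>m$. Take $f=-g'$ on $(\pi-\al,\pi)$. Integration by parts gives $f^*(2r)=\pi rg_r$, so that $\sum_rg_rd_r(X)\to0$. By (\ref{eq:dr}),
$$\limsup_{X\to\infty}\Big|\sum_{r\le m}d_r(X)\Big|\ll_\al\log2m,$$
uniformly for $0\le\Om\le1$. Removing $\Om$ as before, we find $\sum_{r\le m}e_{2r}(x)\ll_\al x\log2m$ for large $x$. It remains to use $\sum_{r\le m}C_{2r}=m+\cO(\log2m)$ and the relation $\psi_{2r}(x)=\pi_{2r}(x)\log^2x+o(x)$, which follows from (\ref{eq:sieve}) by partial summation.
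\end{proof}

\end{document}
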